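\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mean}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\laplace}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dom}{\trianglerighteq}
\newcommand{\im}{\operatorname{Im}}

\title{Tree walks and the spectrum of random graphs to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hainzl and de Panafieu (2024) expanded the moments of the limiting spectral measure of $G(n,c/n)$ up to order $c^{-5}$. They conjectured that a rescaling by a unique power series with non-negative integer coefficients extends this expansion to every order. We prove their conjecture, in a multivariate form. We then show that the expansion holds in total variation, with an error of exact order $c^{-k-1}$ after $k$ correction terms. Finally, we show that the rescaling series diverges and determine its growth rate.
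\end{abstract}

\section{Introduction}

Wigner's semicircle law $\sigma$ describes the spectrum of many large random matrices \cite{wigner}, among them the adjacency matrix of $G(n,p)$ when the average degree tends to infinity. When the average degree is a constant $c$, the picture is different. The spectral measure of $c^{-1/2}A(G(n,c/n))$ converges to a symmetric probability measure $\mu^c$ which has unbounded support \cite{ksv,zakharevich} and a dense set of atoms \cite{salez}. Its moments count closed walks that span trees, and Bauer and Golinelli \cite{bg} gave a recursion for them.

As $c$ grows, $\mu^c$ tends to $\sigma$ (see e.g.\ \cite{jl}), and the study of the corrections in powers of $1/c$ goes back to Rodgers and Bray \cite{rb}. Enriquez and M\'enard \cite{em} observed that the second correction to the moments comes from a signed measure only after the spectrum has been dilated by $1+\frac{1}{2c}$. Hainzl and de Panafieu \cite{hp} determined the structure of the generating functions of tree walks, and found by computation a dilation which works up to order $c^{-5}$. Its square is
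\[
 1+c^{-1}+c^{-2}+4c^{-3}+33c^{-4}+386c^{-5}+\cdots.
\]
They conjectured that these numbers start an infinite sequence of non-negative integers which works at every order, and they report having checked the orders $6$ and $7$.

These results concern moments. For the measure itself, Arras and Bordenave \cite{ab} proved that the mass of the absolutely continuous part of $\mu^c$ tends to $1$. They obtain a positive density on a large Borel set whose complement is dense.

The aim of this paper is to prove the conjecture of \cite{hp} in full and to turn it into a statement about $\mu^c$ itself. We obtain the dilation as a critical value of the inverse of the Stieltjes transform. The same principle gives the corrected spectral edge of sparse matrices of growing degree in the work of Lee and Schnelli \cite{ls} and of Huang, Landon and Yau \cite{hly}. Once this is set up, existence and integrality follow quickly. Non-negativity is harder, because the critical point has coefficients of both signs, and we derive it from a coefficientwise interlacing of two sequences of power series.

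Section~\ref{sec:main} states the results. Section~\ref{sec:decomp} decomposes tree walks and constructs the dilation, and Section~\ref{sec:pos} proves its positivity. The expansion in total variation is proved in Section~\ref{sec:tv} and the growth rate in Section~\ref{sec:growth}. Section~\ref{sec:comp} lists the first coefficients.

\section{Main results}\label{sec:main}

We use the terminology of \cite{hp}, with one variable for each possible excess of an edge.

\begin{definition}[Tree walks and their weights]
A \emph{tree walk} is a closed walk whose edges form a tree, considered up to relabelling of the vertices. Its \emph{root} is its starting vertex, and the walk of length $0$ is allowed. An edge traversed $2j+2$ times has \emph{excess} $j$ and weight $\eps_j$, where $\eps_0=1$ and $\eps_1,\eps_2,\dots$ are formal variables. The weight of a walk is the product of the weights of its edges. We write $M(z)$ for the weighted generating function of tree walks, where $z$ marks the half-length.
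\end{definition}

For a ring $R$, let $R[[\eps]]$ be the ring of formal series in $\eps_1,\eps_2,\dots$, graded by $\deg\eps_j=j$. We write $\bigO(\eps)$ for a series whose part of degree $0$ vanishes. The moments of $\mu^c$ are obtained from the \emph{specialisation} $\eps_j=x^j$ with $x=1/c$, under which
\[
 M(z)=\sum_{\ell\ge0}z^\ell\int E^{2\ell}\,d\mu^c(E),
\]
see \cite[Section~2]{hp}. Let $C(z)=\frac{1-\sqrt{1-4z}}{2z}$ be the Catalan generating function.

\begin{theorem}\label{thm:conj}
There are a series $P=1+\bigO(\eps)$ with non-negative integer coefficients and a series $Q(t)=1+\bigO(\eps)$ in $\mathbb{Z}[t][[\eps]]$ such that
\begin{equation}\label{eq:main}
 M(z/P)=C(z)\,Q\big(zC(z)^2\big).
\end{equation}
Under the specialisation $\eps_j=x^j$, write $P(x)=\sum_iP_ix^i$ and $Q(t)=\sum_iQ_i(t)x^i$. For $i\geq1$, we have $P_i\ge1$, $\deg Q_i\le2i-1$, $Q_i(0)=0$ and $Q_i(1)<0$. Moreover, $P(x)$ is the only invertible power series for which every $[x^i]M(z/P(x))$ is the product of $C(z)$ and a polynomial in $zC(z)^2$.
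\end{theorem}

The specialised statement contains the conjecture of \cite[Section~2]{hp}.

To pass to measures, write $Q_i(t)=\sum_aq_{i,a}t^a$, and let $\sigma_i$ be the signed measure on $(-2,2)$ with density
\[
 \varphi_i(E)=\frac{\sqrt{4-E^2}}{2\pi}\sum_aq_{i,a}\,\mathsf U_{2a}(E/2),
\]
where the $\mathsf U_n$ are the Chebyshev polynomials of the second kind. Then $\sigma_0=\sigma$, and $\sigma_i$ has mass $0$ for $i\ge1$. Let $f_k(x)$ be the truncation of $\sqrt{P(x)}$ at order $k$, let $\Lambda_\alpha$ be the dilation $\Lambda_\alpha(\mu)(B)=\mu(B/\alpha)$, and set
\[
 \nu_k^c=\Lambda_{f_k(1/c)}\Big(\sigma+\sum_{i=1}^kc^{-i}\sigma_i\Big).
\]
By \eqref{eq:main}, each moment of $\mu^c-\nu_k^c$ is $\bigO(c^{-k-1})$. For $k=5$, this is the approximation theorem of \cite{hp}. Our next result replaces the moments with the total variation norm.

\begin{theorem}\label{thm:tv}
For every $k\ge0$, as $c\to\infty$,
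\[
 \|\mu^c-\nu^c_k\|_{\mathrm{TV}}=\Theta\big(c^{-k-1}\big).
\]
\end{theorem}

The proof also gives a meaning to $P$: to all orders, $\pm2\sqrt{P(1/c)}$ are the edges of the bulk of the spectrum.

\begin{corollary}\label{cor:edge}
Fix $k\geq 1$ and $a>0$. The singular part of $\mu^c$ and the set $\{|E|>2f_k(1/c)+c^{-k}\}$ both have mass $\bigO(c^{-a})$. For $c$ large enough, the absolutely continuous part of $\mu^c$ has a positive density almost everywhere on $\{|E|\le2f_k(1/c)-c^{-k}\}$.
\end{corollary}

The expansion is only asymptotic, as our last theorem shows.

\begin{theorem}\label{thm:growth}
We have $\displaystyle\lim_{n\to\infty}\Big(\frac{P_n}{n!}\Big)^{1/n}=\frac{1}{2\log2-1}$. In particular, $P(x)$ has radius of convergence $0$.
\end{theorem}

\section{Decomposition of tree walks}\label{sec:decomp}

\subsection{A recursion for tuples of walks}

For $k\ge1$, let $M_k(z)$ be the weighted generating function of the $k$-tuples of closed walks, possibly empty and with a common root, whose concatenation is a tree walk. Thus $M_1=M$, and we set $M_0=1$. The next lemma is a variant of the decomposition in \cite{bg}.

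\begin{lemma}\label{lem:tuples}
For $k\ge1$,
\[
 M_k=M_{k-1}+\sum_{j\ge0}\eps_jz^{j+1}\binom{k+j-1}{j}M_{j+1}M_{k+j}.
\]
\end{lemma}

\begin{proof}
The tuples whose first walk is empty give $M_{k-1}$. Otherwise, let the first step go from the root $o$ to $v$, and let $j$ be the excess of this edge. The tuple makes $j+1$ trips, each consisting of a step to $v$, a closed walk at $v$ that avoids $o$, and a step back. These closed walks form an arbitrary $(j+1)$-tuple. The first trip is at the very beginning, and the other $j$ are distributed among the $k$ walks in one of $\binom{k+j-1}{j}$ ways. They cut what remains into an arbitrary $(k+j)$-tuple rooted at $o$. The two tuples span disjoint trees, and the construction is reversible.
\end{proof}

We now remove the term $j=0$, which corresponds to the passage to superreduced walks in \cite{hp}. Define $F_0=1$ and $F_k\in\mathbb{Z}[y][[\eps]]$ by
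\begin{equation}\label{eq:F}
 F_k=y\Big(F_{k-1}+\sum_{j\ge1}\eps_j\binom{k+j-1}{j}F_{j+1}F_{k+j}\Big),\qquad k\ge1.
\end{equation}
By induction on the degree and then on $k$, this system has a unique solution, and its coefficients are non-negative. From now on, sums over $j$ run over $j\ge1$.

By Lemma~\ref{lem:tuples}, the series $\lambda^{-k}M_k(\lambda^{-2})$ solve \eqref{eq:F} when $1/y=\lambda-\lambda^{-1}M(\lambda^{-2})$. They are therefore equal to $F_k(y)$, which gives
\begin{equation}\label{eq:param}
 M\big(L(y)^{-2}\big)=L(y)F_1(y),\qquad\text{where}\quad L(y)=\frac1y+F_1(y).
\end{equation}

We will need a second form of \eqref{eq:F}. Let $\laplace$ be the formal Laplace transform, that is, the linear map $t^a\mapsto a!\,y^{a+1}$.

\begin{lemma}\label{lem:laplace}
For $k\ge1$,
\begin{equation}\label{eq:laplace}
 F_k=\laplace\bigg(\frac{t^{k-1}}{(k-1)!}\exp\Big(\sum_j\eps_jF_{j+1}\frac{t^{j+1}}{(j+1)!}\Big)\bigg).
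\end{equation}
\end{lemma}

\begin{proof}
Call the right-hand side $G_k$, and set $G_0=1$. Since $\laplace(\phi)=y(\phi(0)+\laplace(\phi'))$, we have
\[
 G_k=y\Big(G_{k-1}+\sum_j\eps_j\binom{k+j-1}{j}F_{j+1}G_{k+j}\Big).
\]
This linear system has a unique solution, and $(F_k)$ solves it.
\end{proof}

\subsection{The critical value}

Set $u=y^2$. Let $\cC\subset\mathbb{Q}[u][[\eps]]$ be the ring of series whose part of degree $n$ has degree at most $2n$ in $u$, for every $n$. If $\phi=1+\bigO(\eps)$ lies in $\cC$, then so do $1/\phi$ and $\sqrt\phi$. Since $j+1\le2j$, an induction on \eqref{eq:F} shows that $F_k/y^k$ lies in $\cC$ and is $1+\bigO(\eps)$. We write
\[
 F_1(y)=yS(u),\qquad S(u)=1+\sum_{\ell\ge1}S_\ell u^\ell,\qquad H(u)=yL(y)=1+uS(u).
\]
The equation $L'(y)=0$ reads $2uH'(u)=H(u)$, or
\begin{equation}\label{eq:crit}
 u=1-\sum_{\ell\ge1}(2\ell+1)S_\ell u^{\ell+1}.
\end{equation}
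As $S_\ell=\bigO(\eps)$, it has a unique solution $u_*=1+\bigO(\eps)$, which lies in $\mathbb{Z}[[\eps]]$. We define
\begin{equation}\label{eq:defP}
 y_*=\sqrt{u_*},\qquad s=\frac{L(y_*)}2,\qquad P=s^2=\frac{H(u_*)^2}{4u_*}=u_*H'(u_*)^2.
\end{equation}
The last expression shows that $P$ has integer coefficients, and $P=1+\bigO(\eps)$.

\begin{proposition}\label{prop:poly}
There are series $w(y)=y+\bigO(\eps)$ in $\mathbb{Q}[y][[\eps]]$ and $Q(t)=1+\bigO(\eps)$ in $\mathbb{Z}[t][[\eps]]$ such that $w(y_*)=1$,
\begin{equation}\label{eq:w}
 L(y)=s\Big(w+\frac1w\Big),\qquad sF_1(y)=wQ(w^2),
\end{equation}
and \eqref{eq:main} holds. The part of degree $n\ge1$ of $Q$ has degree at most $2n-1$ in $t$ and vanishes at $t=0$.
\end{proposition}

\begin{proof}
By \eqref{eq:defP}, the series $H(u)^2-4Pu$ and its derivative vanish at $u_*$. Its part of degree $n$ has degree at most $2n+2$ in $u$, and its part of degree $0$ is $(u-1)^2$. Hence
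\[
 H(u)^2-4Pu=(u_*-u)^2B(u)^2\qquad\text{for some }B=1+\bigO(\eps)\text{ in }\cC .
\]
Set
\[
 w=\frac{2sy}{H+(u_*-u)B},\qquad\text{so that also}\qquad w=\frac{H-(u_*-u)B}{2sy}.
\]
Then $s(w+1/w)=H/y=L(y)$ and $w(y_*)=1$.

The map $\tau\colon\cC\to\mathbb{Q}[[\eps]]$ which keeps the coefficient of $u^{2n}$ in each degree $n$ is a ring homomorphism. Comparing the coefficients of $u^{2n+2}$ in the factorisation gives $\tau(S)^2=\tau(B)^2$, so $\tau(S)=\tau(B)$. Therefore
\[
 H+(u_*-u)B=1+u_*B+u(S-B)
\]
lies in $\cC$, and it equals $2+\bigO(\eps)$. So $w=y\,\phi(y^2)$ with $\phi=1+\bigO(\eps)$ in $\cC$. The compositional inverse is $y=w\,\psi(w^2)$, where $\psi$ is obtained by iterating $\psi(t)=1/\phi(t\psi(t)^2)$. Thus $\psi\in\cC$.

With $t=w^2$, define
\[
 Q(t)=\frac{sF_1(y)}{w}=s\,\psi(t)\,S\big(t\psi(t)^2\big)=P+\frac{P-s/\psi(t)}{t}.
\]
The second expression shows that $Q\in\mathbb{Q}[t][[\eps]]$ and $Q=1+\bigO(\eps)$. The third follows from $F_1=L-1/y$ and gives the bound on the degree.

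Finally, let $z=t/(1+t)^2$, which means $t=zC(z)^2$ and $1+t=C(z)$. Then $L(y)^{-2}=z/P$, and \eqref{eq:param} becomes $M(z/P)=(1+t)Q(t)$. This is \eqref{eq:main}. It implies that $Q$ has integer coefficients and that $Q(0)=M(0)=1$.
\end{proof}

\section{Positivity of the normalisation}\label{sec:pos}

\subsection{Identities at the critical point}

We use the two derivations $\partial=y^2\frac{\partial}{\partial y}$ and $\cD=\sum_jj\eps_j\frac{\partial}{\partial\eps_j}$. The second one multiplies each monomial by its degree. Set
\[
 \omega=\frac1{y_*},\qquad m_k=F_k(y_*),\qquad n_{k+1}=\frac{(\partial F_k)(y_*)}{k}\qquad(k\ge1),
\]
and $m_0=1$. All these series have constant term $1$, and $L'(y_*)=0$ says that $n_2=1$. We abbreviate
\[
 U_j=m_{j+1}n_{j+2},\qquad X_j=m_{j+2}n_{j+2},\qquad\Phi=\sum_j(j+1)\eps_jX_j.
\]

\begin{lemma}\label{lem:ident}
The following identities hold, the first for $k\ge1$ and the second for $k\ge3$:
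\begin{align}
 \omega m_k&=m_{k-1}+\sum_j\eps_j\binom{k+j-1}{j}m_{j+1}m_{k+j},\label{eq:m}\\
 \omega n_k&=n_{k-1}+\sum_j\eps_j\bigg[\binom{k+j-1}{j}m_{j+1}n_{k+j}+\binom{k+j-2}{j-1}m_{k+j-1}n_{j+2}\bigg],\label{eq:n}\\
 m_2&=1-\Phi,\label{eq:m2}\\
 s&=\omega-\sum_j(j+1)\eps_jU_j=m_1+\sum_j(j+1)\eps_jU_j,\label{eq:s}\\
 \cD P&=s\sum_jj\eps_jU_j.\label{eq:DP}
\end{align}
\end{lemma}

\begin{proof}
Equation \eqref{eq:m} is \eqref{eq:F} at $y_*$. Since $\partial\laplace(t^a)=\laplace(t^{a+1})$, applying $\partial$ to \eqref{eq:laplace} gives
\begin{equation}\label{eq:eigen}
 n_{k+1}=m_{k+1}+\sum_j\eps_j\binom{k+j}{j}m_{k+j+1}n_{j+2}\qquad(k\ge1).
\end{equation}
The case $k=1$ is \eqref{eq:m2}. Dividing \eqref{eq:F} by $y$ and applying $\partial$ gives
\[
 k\omega n_{k+1}=m_k+(k-1)n_k+\sum_j\eps_j\binom{k+j-1}{j}\big[(j+1)n_{j+2}m_{k+j}+(k+j)m_{j+1}n_{k+j+1}\big],
\]
where the term $(k-1)n_k$ is absent if $k=1$. For $k=1$, this reads $\omega-m_1=2\sum_j(j+1)\eps_jU_j$. Together with $\omega+m_1=2s$, it gives \eqref{eq:s}. For $k\ge2$, we eliminate $m_k$ using \eqref{eq:eigen} at index $k-1$ and divide by $k$. The result is \eqref{eq:n} at index $k+1$.

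For \eqref{eq:DP}, let $h_k=(\cD F_k)(y_*)$, where $\cD$ acts at fixed $y$. Since $L'(y_*)=0$, we have $2\cD s=h_1$, so $\cD P=sh_1$. Consider the symmetric array
\[
 K_{ij}=\frac{(i+j+1)!}{i!\,j!}\,m_{i+j+2}\qquad(i,j\ge0).
\]
Equation \eqref{eq:eigen} and the image of \eqref{eq:laplace} under $\cD$ read
\[
 (j+1)n_{j+2}=K_{j0}+\sum_{i\ge1}K_{ji}\eps_in_{i+2},\qquad
 h_{i+1}=\sum_jK_{ij}\eps_j\frac{h_{j+1}+jm_{j+1}}{j+1}.
\]
Multiply the first by $\eps_j(h_{j+1}+jm_{j+1})/(j+1)$, sum over $j\ge1$, and use the second. We obtain
\[
 \sum_j\eps_jn_{j+2}(h_{j+1}+jm_{j+1})=h_1+\sum_{i\ge1}\eps_in_{i+2}h_{i+1},
\]
that is, $h_1=\sum_jj\eps_jU_j$.
\end{proof}

\subsection{An interlacing of ratios}

The series $m_k$ are not all positive, and indeed $m_2=1-\Phi$ has negative coefficients. We work instead with the ratios
\[
 r_k=\frac{m_k}{m_{k-1}},\qquad\rho_k=\frac{n_k}{n_{k-1}},\qquad a_k=\frac{\rho_k}{r_k},\qquad b_k=\frac{r_{k+1}}{\rho_k}\qquad(k\ge3).
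\]
Thus $m_k=m_2r_3\cdots r_k$ and $n_k=\rho_3\cdots\rho_k$.

\begin{definition}[Two comparisons]
We write $A\succeq B$ if $A-B$ has non-negative coefficients, and $A\succeq_dB$ if this holds in all degrees up to $d$. We write $A\dom B$ if $A/B$ is a finite, possibly empty, product of series $a_k$ and $b_k$.
\end{definition}

The relation $\dom$ is purely algebraic. It is transitive, it is compatible with products, and
\begin{equation}\label{eq:chain}
 \cdots\dom\rho_4\dom r_4\dom\rho_3\dom r_3.
\end{equation}
Set
\[
 X=X_1=m_2r_3\rho_3,\qquad e_j=m_2(r_3\rho_3)^j=\frac{X^j}{m_2^{j-1}},
\]
and, for $k\ge3$ and $j\geq1$,
\[
 \alpha_{k,j}=m_{j+1}r_{k+1}\cdots r_{k+j},\qquad\beta_{k,j}=m_{j+1}\rho_{k+1}\cdots\rho_{k+j},\qquad\gamma_{k,j}=\frac{m_{k+j-1}n_{j+2}}{n_k}.
\]
Then \eqref{eq:m} and \eqref{eq:n} become
\begin{equation}\label{eq:ratios}
 \frac1{r_k}=\omega-\sum_j\eps_j\binom{k+j-1}{j}\alpha_{k,j},\qquad
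 \frac1{\rho_k}=\omega-\sum_j\eps_j\bigg[\binom{k+j-1}{j}\beta_{k,j}+\binom{k+j-2}{j-1}\gamma_{k,j}\bigg].
\end{equation}

\begin{lemma}\label{lem:mono}
For $k\ge3$ and $j\ge1$, we have
\begin{enumerate}
\item[(a)] $\rho_k\beta_{k,j}/a_{k+j}\dom\rho_k\alpha_{k,j}\dom e_j$ and $\rho_k\beta_{k,j}/a_{k+j}\dom X_j$;
\item[(b)] $\rho_k\gamma_{k,j}\dom X_j\dom e_j$;
\item[(c)] $\alpha_{k+1,j}\dom\beta_{k,j}$ and $\alpha_{k+1,j}\dom\gamma_{k,j}$;
\item[(d)] $r_3\alpha_{3,j}\dom r_3U_j\dom e_j$ and $U_j/U_1\dom(r_3\rho_3)^{j-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We compare factors one by one using \eqref{eq:chain}. For (a), we have
\[
 \rho_k\beta_{k,j}/a_{k+j}=m_{j+1}\rho_k\cdots\rho_{k+j-1}\,r_{k+j},\qquad X_j=m_{j+1}\rho_3\cdots\rho_{j+2}\,r_{j+2},
\]
and $\rho_k\alpha_{k,j}=m_2(r_3\cdots r_{j+1})(\rho_kr_{k+1}\cdots r_{k+j})$. For (b),
\[
 \frac{\rho_k\gamma_{k,j}}{X_j}=\prod_{i=3}^{k-1}\frac{r_{i+j}}{\rho_i},\qquad X_j=m_2\prod_{i=3}^{j+2}r_i\rho_i .
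\]
Part (d) follows from $U_j=m_2(r_3\cdots r_{j+1})(\rho_3\cdots\rho_{j+2})$, and the first half of (c) is immediate. For the second half,
\[
 \frac{\alpha_{k+1,j}}{\gamma_{k,j}}=r_{k+j}\,r_{k+j+1}\,\frac{m_{j+1}}{m_{k+1}}\,\frac{n_k}{n_{j+2}}.
\]
If $k\ge j+2$, then $n_k/n_{j+2}\dom m_k/m_{j+2}$, and the quotient is $\dom r_{k+j}r_{k+j+1}/(r_{k+1}r_{j+2})\dom1$. If $k<j+2$, then $n_k/n_{j+2}\dom m_{k+1}/m_{j+3}$, and the quotient is $\dom r_{k+j}r_{k+j+1}/(r_{j+2}r_{j+3})\dom1$.
\end{proof}

The next proposition is the core of the proof. Its strengthened hypothesis on $a_k$ is what absorbs the negative coefficients of $m_2$.

\begin{proposition}\label{prop:pos}
Let $T=sU_1=sm_2n_3$. For all $k\ge3$,
\[
 \Phi\succeq0,\qquad m_2(a_k-1)\succeq\tfrac12\Phi,\qquad m_2(b_k-1)\succeq0,\qquad T\succeq1,\qquad P\succeq1,\qquad X\succeq1.
\]
\end{proposition}

\begin{proof}
We prove all six inequalities for $\succeq_d$ by induction on $d$. They hold for $d=0$. Assume that they hold for $d-1$.

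Up to degree $d-1$, we have $1/m_2=1/(1-\Phi)\succeq1$. Hence $a_k$, $b_k$, $e_j$ and $r_3\rho_3=X/m_2$ are all $\succeq_{d-1}1$, and $m_2e_j\succeq_{d-1}1$ for $j\ge2$. The identity $Y_1Y_2-1=Y_1(Y_2-1)+(Y_1-1)$ shows that a product $Y$ of series $a_k$ and $b_k$, with $p$ factors of type $a$, satisfies $m_2(Y-1)\succeq_{d-1}p\Phi/2$. We deduce two rules.
\begin{enumerate}
\item[(R1)] If $A\dom B\dom e_j$, then $A\succeq_{d-1}B\succeq_{d-1}1$ and $m_2(A-B)\succeq_{d-1}0$. If moreover $j\ge2$, then $m_2B\succeq_{d-1}0$.
\item[(R2)] If $A\dom B\dom X_j$ and $A/B$ has $p$ factors of type $a$, then $m_2(A-B)\succeq_{d-1}pX_j\Phi/2$.
\end{enumerate}
In each sum below, the $j$-th term carries a factor $\eps_j$. A bound on its cofactor up to degree $d-1$ therefore gives a bound on the sum up to degree $d$.

\smallskip
\emph{Step 1: the series $\Phi$.} Since $X_j\dom e_j$, rule (R1) gives $\Phi\succeq_d0$.

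\smallskip
\emph{Step 2: the series $a_k$.} By \eqref{eq:ratios},
\[
 a_k-1=\rho_k\Big(\frac1{r_k}-\frac1{\rho_k}\Big)=\sum_j\eps_j\bigg[\binom{k+j-1}{j}\rho_k(\beta_{k,j}-\alpha_{k,j})+\binom{k+j-2}{j-1}\rho_k\gamma_{k,j}\bigg].
\]
Split $\beta_{k,j}-\alpha_{k,j}$ at $\beta_{k,j}/a_{k+j}$. Lemma~\ref{lem:mono}(a,b) and the two rules give
\[
 m_2\rho_k(\beta_{k,j}-\alpha_{k,j})\succeq_{d-1}\tfrac12X_j\Phi,\qquad m_2\rho_k\gamma_{k,j}\succeq_{d-1}m_2X_j.
\]
We have $\binom{k+j-1}{j}\ge j+1$ and $\binom{k+j-2}{j-1}\ge\frac{j+1}2$. The latter is an equality for $j=1$, and $m_2X_j\succeq_{d-1}0$ for $j\ge2$. Therefore
\[
 m_2(a_k-1)\succeq_d\sum_j\eps_j\frac{j+1}2X_j(\Phi+m_2)=\frac\Phi2.
\]

\emph{Step 3: the series $b_k$.} By \eqref{eq:ratios} and Pascal's rule, $b_k-1=r_{k+1}(1/\rho_k-1/r_{k+1})$ equals
\[
 \sum_j\eps_jr_{k+1}\bigg[\binom{k+j-1}{j}(\alpha_{k+1,j}-\beta_{k,j})+\binom{k+j-2}{j-1}(\alpha_{k+1,j}-\gamma_{k,j})+\binom{k+j-2}{j-2}\alpha_{k+1,j}\bigg],
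\]
where the last binomial coefficient is $0$ for $j=1$. By Lemma~\ref{lem:mono}, both $r_{k+1}\beta_{k,j}$ and $r_{k+1}\gamma_{k,j}$ are $\dom e_j$, and $r_{k+1}\alpha_{k+1,j}$ is $\dom$ each of them. Rule (R1) applies to all three terms and gives $m_2(b_k-1)\succeq_d0$.

\smallskip
\emph{Step 4: the series $T$.} Let $Y_j=\rho_{j+3}U_j$ and $Z_j=\rho_3U_j$. By \eqref{eq:s}, and by \eqref{eq:n} with $k=3$,
\[
 sn_3=1+\sum_j\eps_j\bigg[\binom{j+2}2Y_j+\binom{j+1}2X_j-(j+1)Z_j\bigg].
\]
Since $T-1=m_2(sn_3-1)-\Phi$ and $m_2+\Phi=1$, we obtain
\[
 T-1=\sum_j\eps_j\bigg[\binom{j+1}2m_2(Y_j-X_j)+(j+1)m_2(Y_j-Z_j)+(j^2-1)m_2X_j-(j+1)X_j\Phi\bigg].
\]
We have $X_j=r_{j+2}U_j$, so $Y_j/X_j=a_{j+2}b_{j+2}a_{j+3}$, and (R2) gives $m_2(Y_j-X_j)\succeq_{d-1}X_j\Phi$. Next, $Y_j/a_{j+3}=r_{j+3}U_j$ is $\dom X_j$ and $\dom Z_j$, and $Z_j\dom e_j$. The two rules give $m_2(Y_j-Z_j)\succeq_{d-1}X_j\Phi/2$. Finally, $(j^2-1)m_2X_j\succeq_{d-1}0$. So the bracket is
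\[
 \succeq_{d-1}\bigg[\binom{j+1}2+\frac{j+1}2-(j+1)\bigg]X_j\Phi=\frac{j^2-1}2X_j\Phi\succeq_{d-1}0,
\]
and $T\succeq_d1$.

\smallskip
\emph{Step 5: the series $P$.} By \eqref{eq:DP},
\begin{equation}\label{eq:DPT}
 \cD P=T\sum_jj\eps_j\frac{U_j}{U_1}.
\end{equation}
Lemma~\ref{lem:mono}(d) gives $U_j/U_1\succeq_{d-1}1$. Hence $\cD P\succeq_d0$, and so $P\succeq_d1$.

\smallskip
\emph{Step 6: the series $X$.} We have $sX=Tr_3$. Using \eqref{eq:s}, \eqref{eq:DP} and the formula for $1/r_3$ in \eqref{eq:ratios}, we get
\begin{align*}
 X(P-\cD P)&=Tr_3\Big(\omega-\sum_j(2j+1)\eps_jU_j\Big)\\
 &=T\bigg(1+\sum_j\eps_j\Big[\binom{j+2}2r_3\alpha_{3,j}-(2j+1)r_3U_j\Big]\bigg).
\end{align*}
As $\binom{j+2}2\ge2j+1$, Lemma~\ref{lem:mono}(d), (R1) and Step 4 show that the right-hand side is $\succeq_d1$. The operator $1-\cD$ multiplies the part of degree $n$ by $1-n$. So Step 5 gives $1-(P-\cD P)\succeq_d0$, and thus $1/(P-\cD P)\succeq_d1$. It follows that $X\succeq_d1$.
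\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conj}]
Equation \eqref{eq:defP} and Propositions~\ref{prop:poly} and~\ref{prop:pos} give the multivariate statement, the bound on $\deg Q_i$, and $Q_i(0)=0$. We have also shown that $sU_j=T\,U_j/U_1\succeq1$. By \eqref{eq:DP}, this implies $P_i\ge1$. By \eqref{eq:w} at $y_*$, \eqref{eq:s} and \eqref{eq:DP},
\[
 Q(1)=sm_1=P-\cD P-\sum_j\eps_j\,sU_j,
\]
so $Q_i(1)\le-1$ for $i\ge1$.

For uniqueness, let $\tilde P(x)$ be another series with the stated property. Since $zC(z)^2=C(z)-1$, each $[x^i]M(z/\tilde P)$ is a polynomial in $C(z)$. For $i=0$, this says $C(z/\tilde P_0)=p(C(z))$ for a polynomial $p$. From $z=(C-1)/C^2$, we deduce
\[
 \tilde P_0\,v^2(p(v)-1)=(v-1)\,p(v)^2 .
\]
This forces $\deg p=1$, $p(0)=0$ and $p(1)=1$, so $\tilde P_0=1$. If $\tilde P$ and $P$ first differ at order $n\ge1$, then
\[
 [x^n]\big(M(z/P)-M(z/\tilde P)\big)=(\tilde P_n-P_n)\,zC'(z).
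\]
As $z\to1/4$, the left-hand side is bounded and the right-hand side is not, a contradiction.
\end{proof}

\section{The expansion in total variation}\label{sec:tv}

From now on, $\eps_j=x^j$. In this section, $x=1/c$ and $\mathsf S_\mu(\lambda)=\int\frac{d\mu(E)}{\lambda-E}$ denotes the Stieltjes transform. We use the following result of Bordenave and Lelarge \cite[Theorem~2]{bl}, after a change of sign and scale. There is a random holomorphic function $g$ on the upper half-plane such that $\im g<0$, $|g(\lambda)|\le1/\im\lambda$ and $\mathsf S_{\mu^c}=\mean g$, and for each $\lambda$,
\begin{equation}\label{eq:rde}
 \frac1g\overset{d}{=}\lambda-x\sum_{i=1}^Ng_i,
\end{equation}
where $N$ is Poisson of mean $c$ and the $g_i$ are independent copies of $g$, independent of $N$. At a fixed $\lambda$, we realise \eqref{eq:rde} as an equality.

Fix an integer $h\ge1$, and set
\[
 K=4h,\qquad f=f_K(x),\qquad I=\{E:|E|\le2f(1-x^{2h})\}.
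\]

\begin{proposition}\label{prop:res}
For $c$ large enough, uniformly in $\lambda=E+i\eta$ with $E\in I$ and $0<\eta\le1/2$,
\[
 -\im\mathsf S_{\mu^c}(\lambda)\ge-\im\mathsf S_{\nu_K^c}(\lambda)-\bigO(x^{2h})\ge x^h/5.
\]
\end{proposition}

The proof is a continuity argument in $\eta$, of the kind used for local semicircle laws \cite{ekyy}. The atoms of $\mu^c$ prevent any bound on the moments of $g$ that is uniform in $\eta$, so we propagate a bound on its tail instead.

\begin{proof}
Throughout, $c$ is large, and all estimates are uniform in $\lambda$. A quantity is \emph{negligible} if it is $\bigO(x^a)$ for every $a$. We use one concentration bound. If $J,J_1,J_2,\dots$ are i.i.d.\ complex variables, independent of $N$, with $|J|\le x^{1/3}$ and $c\,\mean|J|^2\le10x$, then
\begin{equation}\label{eq:conc}
 \prob\bigg(\Big|\sum_{i\le N}J_i-c\,\mean J\Big|>x^{1/4}\bigg)\quad\text{is negligible.}
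\end{equation}
This is Chernoff's bound with parameter $\pm c^{1/3}$ for the real and imaginary parts, using $e^v\le1+v+v^2$ for $|v|\le1$.

In Steps 1 to 4, we fix $\lambda$ and assume that
\begin{equation}\label{eq:boot}
 \prob(|g|>3)\le x^{K+2}.
\end{equation}

\emph{Step 1: the truncated moments follow the formal series.} Set
\[
 \hat g=g\mathbf 1_{|g|\le3},\qquad\hat m_k=\mean\hat g^k,\qquad\zeta=x\sum_{i\le N}\hat g_i-\hat m_1,\qquad y=\frac1{\lambda-\hat m_1}.
\]
Let $\Omega$ be the event that $|\zeta|\le x^{1/4}$ and $|g_i|\le3$ for all $i\le N$. By \eqref{eq:conc} and \eqref{eq:boot}, $\prob(\Omega^c)=\bigO(x^{K+1})$. On $\Omega$, we have $1/g=1/y-\zeta$. Since $\Omega$ meets $\{|g|\le3\}$, we get $|y|\le4$, and clearly $|y|\ge1/6$. Hence $1/7\le|g|\le5$ on $\Omega$.

For each fixed $k$, it follows that $\hat m_k=\mean[(1/y-\zeta)^{-k};\Omega]+\bigO(x^{K+1})$, and Taylor's formula gives
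\[
 \hat m_k=\sum_{a=0}^{4K+3}\binom{k+a-1}{a}y^{k+a}\,\mean\zeta^a+\bigO(x^{K+1}).
\]
Here we removed the restriction to $\Omega$ using $\mean[|\zeta|^a;\Omega^c]\le\prob(\Omega^c)+\mean[|\zeta|^a;|\zeta|>1]$. The last term is negligible by \eqref{eq:conc} and the Cauchy--Schwarz inequality, since all moments of $|\zeta|$ are bounded. Now
\[
 \mean e^{t\zeta}=\exp\Big(\sum_jx^j\hat m_{j+1}\frac{t^{j+1}}{(j+1)!}\Big),
\]
and the coefficient of $t^a$ involves only powers $x^n$ with $n\geq a/2$. So the $\hat m_k$ satisfy \eqref{eq:laplace} up to order $x^K$, with an error $\bigO(x^{K+1})$. Write $[\,\cdot\,]_n$ for truncation at order $x^n$. By induction on $n\le K$, we obtain $\hat m_k=[F_k]_n(y)+\bigO(x^{n+1})$ for every $k$. In particular,
\[
 \hat m_1=[F_1]_K(y)+\bigO(x^{K+1}),\qquad\lambda=[L]_K(y)+\bigO(x^{K+1}).
\]

\emph{Step 2: solving the equation.} Let $v=[w]_K(y)=y+\bigO(x)$, and let $G(v)=f^{-1}v\sum_{i\le K}x^iQ_i(v^2)$. The coefficients in \eqref{eq:w} are Laurent polynomials in $y$, and $1/6\le|y|\le4$. Hence
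\[
 f\Big(v+\frac1v\Big)=\lambda+\bigO(x^{K+1}),\qquad\hat m_1=G(v)+\bigO(x^{K+1}).
\]
Let $v_0$ be the solution of $f(v_0+1/v_0)=\lambda$ with $|v_0|<1$. The Stieltjes transform of $\mathsf U_n(E/2)\,d\sigma(E)$ at $v_0+1/v_0$ is $v_0^{n+1}$, so $\mathsf S_{\nu_K^c}(\lambda)=G(v_0)$.

We have $|v_0|\ge1/4$ and $\im v_0<0$. Also $|\cos\arg v_0|\le|E|/(2f)\le1-x^{2h}$, so
\[
 \im(1/v_0)\ge-\im v_0\ge x^h/4.
\]
Since $(v-v_0)(v-1/v_0)=\bigO(x^{4h+1})$, the point $v$ is within $\bigO(x^{2h})$ of $v_0$ or of $1/v_0$. The polynomial $G$ is real, and $G'=1+\bigO(x)$ on bounded sets. Thus $\im G(v')=(1+\bigO(x))\im v'$ for bounded $v'$. The second option would then give $\im\hat m_1>0$, which is impossible. We conclude that
\begin{equation}\label{eq:step2}
 \hat m_1=\mathsf S_{\nu_K^c}(\lambda)+\bigO(x^{2h}),\qquad-\im\hat m_1\ge x^h/5,\qquad|\lambda-\hat m_1|\ge9/10.
\end{equation}

\emph{Step 3: the imaginary part of $1/g$ is rarely small.} Let $\pi_l=\prob(-\im g\ge x^{h+1+2l})$. By \eqref{eq:step2}, $x^h/5\le x^{h+1}+3\pi_0$, so $\pi_0\ge x^{h+1}$. On $\Omega$, for every $i\le N$,
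\[
 -\im g=|g|^2\im(1/g)\ge\frac x{49}(-\im g_i)\ge x^2(-\im g_i).
\]
As long as $\pi_l\ge x^{h+1}$, it follows that
\[
 \pi_{l+1}\ge1-e^{-c\pi_l}-\bigO(x^{K+1})\ge\tfrac12\min(c\pi_l,1).
\]
Hence $\pi_{h+2}\ge1/2$. With $b=3h+6$, one more use of \eqref{eq:rde} gives
\[
 \prob\big(\im(1/g)<x^b\big)\le e^{-c/2}.
\]

\emph{Step 4: large values are rare.} Call a complex number \emph{large} if its modulus exceeds $c^{2/3}$, and let $\check g=g\mathbf 1_{|g|\le c^{2/3}}$. By \eqref{eq:boot}, $\mean\check g=\hat m_1+\bigO(x)$ and $\mean|\check g|^2\le10$. So \eqref{eq:conc} with $J=x\check g$, together with \eqref{eq:step2}, shows that
\[
 q=\prob(|g|>2\text{ and no }g_i\text{ is large})
\]
is negligible. If some $g_i$ is large, then
\[
 \im(1/g)\ge x|g_i|^2\im(1/g_i)\ge c^{1/3}\im(1/g_i).
\]
Therefore the probabilities $p_l=\prob\big(g\text{ is large and }\im(1/g)<x^bc^{l/3}\big)$ satisfy
\[
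 p_0\le e^{-c/2},\qquad p_{l+1}\le q+c\,p_l .
\]
For $l=3b$, the condition on $\im(1/g)$ holds whenever $g$ is large. So $\prob(g\text{ is large})=p_{3b}$ is negligible, and
\begin{equation}\label{eq:improved}
 \prob(|g|>2)\le q+c\,p_{3b}\le\tfrac12x^{K+2}.
\end{equation}

\emph{Step 5: continuity.} Fix $E\in I$ and a continuous function $\chi$ with $\mathbf 1_{(3,\infty)}\le\chi\le\mathbf 1_{(2,\infty)}$. The function $\eta\mapsto\mean\chi(|g(E+i\eta)|)$ is continuous on $(0,1/2]$ and vanishes at $1/2$. Wherever it is at most $x^{K+2}$, the bound \eqref{eq:boot} holds, and by \eqref{eq:improved} the function is at most $x^{K+2}/2$. So it never reaches $x^{K+2}$, and \eqref{eq:boot} holds for all $\eta\in(0,1/2]$. Since $-\im\mean g\ge-\im\hat m_1$, the proposition follows from \eqref{eq:step2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tv}]
Choose $h$ with $2h\ge k+1$, and let $\eta\to0$ in Proposition~\ref{prop:res}. Almost everywhere on $I$, the density of the absolutely continuous part of $\mu^c$ is at least the density of $\nu_K^c$ minus $\bigO(x^{2h})$. The latter density is bounded, and its support outside $I$ has length $\bigO(x^{2h})$. Hence the positive part of $\nu_K^c-\mu^c$ has mass $\bigO(x^{2h})$. Both measures have total mass $1$, so
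\[
 \|\mu^c-\nu_K^c\|_{\mathrm{TV}}=\bigO(x^{2h}).
\]
Each $\varphi_i$ is absolutely continuous with compact support, so $\alpha\mapsto\Lambda_\alpha(\sigma_i)$ is Lipschitz in total variation near $\alpha=1$. Thus $\|\nu_K^c-\nu_k^c\|_{\mathrm{TV}}=\bigO(x^{k+1})$, which proves the upper bound.

For the lower bound, the density of $c^{k+1}(\nu^c_{k+1}-\nu^c_k)$ converges pointwise on $(-2,2)$ to
\[
 \varphi_{k+1}(E)-s_{k+1}\,(E\varphi_0(E))',\qquad\text{where }s_{k+1}=[x^{k+1}]\sqrt{P(x)}.
\]
If $s_{k+1}\ne0$, this function is unbounded. Otherwise it equals $\varphi_{k+1}$, which is not zero because $Q_{k+1}(1)<0$. By Fatou's lemma, $\|\nu^c_{k+1}-\nu^c_k\|_{\mathrm{TV}}$ is at least of order $c^{-k-1}$. We conclude using the upper bound for $k+1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:edge}]
Choose $h$ with $2h\ge\max(a,k+1)$. Then $f_K=f_k+\bigO(x^{k+1})$. The measure $\nu_K^c$ is absolutely continuous and supported in $[-2f_K,2f_K]$, so Theorem~\ref{thm:tv} gives the bounds on the masses. For $c$ large, $I$ contains $\{|E|\le2f_k-x^k\}$. By Proposition~\ref{prop:res}, the density is at least $x^h/(5\pi)$ almost everywhere on $I$.
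\end{proof}

\section{Growth of the coefficients}\label{sec:growth}

Here $x$ is again a formal variable, and $\kappa=2\log2-1$. The lower bound uses the interlacing of Section~\ref{sec:pos}, and the upper bound uses \eqref{eq:laplace}.

\begin{proof}[Proof of Theorem~\ref{thm:growth}, lower bound]
Let $\tilde r_i=r_{i+4}/r_4$ for $i\ge1$. By \eqref{eq:ratios},
\[
 \tilde r_i=1+\tilde r_i\sum_jx^j\bigg[\binom{i+j+3}{j}r_4\alpha_{i+4,j}-\binom{j+3}{j}r_4\alpha_{4,j}\bigg].
\]
We have $r_4\alpha_{i+4,j}\dom r_4\alpha_{4,j}\dom e_j$ and $r_4\alpha_{i+4,j}\dom e_j\tilde r_{i+1}\cdots\tilde r_{i+j}$. Also $\binom{i+j+3}{j}-\binom{j+3}{j}\ge\binom{i+j-1}{j}$. Rule (R1), which now holds in all degrees, gives
\[
 \tilde r_i\succeq1+\sum_jx^j\binom{i+j-1}{j}\tilde r_i\cdots\tilde r_{i+j}.
\]
Let $G_i$ be the right-hand side of \eqref{eq:laplace} at index $i$, with $y=1$ and every $F_{j+1}$ replaced by $1$, and let $G_0=1$. As in Lemma~\ref{lem:laplace}, $G_i=G_{i-1}+\sum_jx^j\binom{i+j-1}{j}G_{i+j}$. So the ratios $G_i/G_{i-1}$ satisfy the above system with equality, and induction on the degree gives $\tilde r_1\succeq G_1$.

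Now $U_3/U_1=r_3r_4\rho_4\rho_5\dom(r_3\rho_3)^2\,\tilde r_1$, so \eqref{eq:DPT} yields $nP_n\ge3\,[x^{n-3}]G_1$. By Lagrange inversion,
\[
 [x^n]G_1=\sum_{p\ge0}\frac{(n+p)!}{p!}\,[t^{n+p}](e^t-1-t)^p=(n+1)!\,[z^{n+1}]\,\theta(z),
\]
where $\theta$ is the compositional inverse of $1+2t-e^t$. This series counts the labelled hierarchies of Schr\"oder's fourth problem, and $[z^n]\theta(z)\sim\kappa^{1/2-n}/(2\sqrt{\pi n^3})$ by \cite[Section~VII.4]{fs}. Hence $\liminf(P_n/n!)^{1/n}\ge1/\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}, upper bound]
Fix $0<R<\kappa$ and set $\vartheta=\log2$, so that $R+e^\vartheta-1-\vartheta<\vartheta$. Choose real numbers $y>1$ and $V>e^{y\vartheta}-1-y\vartheta$ with $y(R+V)<\vartheta$, and let
\[
 D=\frac{y}{1-y(R+V)/\vartheta}.
\]
For an integer $B\geq1$, consider the norm
\[
 \Big\|\sum_n\phi_nx^n\Big\|=\sum_n|\phi_n|\,R^n\frac{B!}{(n+B)!}.
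\]
It is submultiplicative, and $\|x^J\|\le R^J/(J!\,(B+1))$ for $J\ge1$. We take $B$ so large that $e^{y\vartheta}-1-y\vartheta+e^{D\vartheta}/(B+1)\le V$.

We claim that $\|F_k(y)-y^k\|\le D^k/(B+1)$ for all $k\ge1$. Expanding \eqref{eq:laplace}, with $J=j_1+\dots+j_p$, gives
\[
 F_k-y^k=\sum_{p\ge1}\ \sum_{j_1,\dots,j_p\ge1}x^Jy^{k+J+p}\,\frac{(k+J+p-1)!}{(k-1)!\,p!}\prod_{i=1}^p\frac{F_{j_i+1}}{(j_i+1)!}.
\]
Suppose that the claim holds for the truncations at order $n-1$. Then $\sum_j\|[F_{j+1}]_{n-1}\|\,\vartheta^{j+1}/(j+1)!\le V$. So the truncation of $F_k-y^k$ at order $n$ has norm at most
\[
 \frac{y^k}{B+1}\sum_{J,p\ge0}\frac{(k+J+p-1)!}{(k-1)!\,J!\,p!}\Big(\frac{yR}\vartheta\Big)^J\Big(\frac{yV}\vartheta\Big)^p=\frac{D^k}{B+1},
\]
and the claim follows by induction.

Since $S_\ell\succeq0$, the case $k=1$ gives $\sum_\ell\|S_\ell\|\,y^{2\ell+1}\le D/(B+1)$. The numbers $y$ and $D$ do not depend on $B$, so for $B$ large,
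\[
 \sum_\ell(2\ell+1)\|S_\ell\|\,y^{\ell+1}\le y-1.
\]
The right-hand side of \eqref{eq:crit} then maps the ball $\{\|u\|\le y\}$ into itself. Its iterates, started at $1$, converge coefficientwise to $u_*$, so $\|u_*\|\le y$. Therefore $P=u_*H'(u_*)^2$ has finite norm, and $P_n=\bigO((n+B)!\,R^{-n})$. Letting $R\to\kappa$ completes the proof.
\end{proof}

\section{The first coefficients}\label{sec:comp}

The values in this section are not used in the proofs. The multivariate series begins
\[
 P=1+\eps_1+\eps_2+(\eps_3+3\eps_1\eps_2)+(\eps_4+8\eps_1\eps_3+8\eps_2^2+12\eps_1^2\eps_2+4\eps_1^4)+\cdots,
\]
which specialises to $1+x+x^2+4x^3+33x^4+\cdots$, in agreement with \cite{hp}. The coefficients of $\eps_1^2$ and $\eps_1^3$ vanish, so the inequality $P\succeq1$ is tight in low degree. Under the specialisation, the series of Proposition~\ref{prop:pos} begin
\begin{align*}
 \Phi&=2x+3x^2+26x^3+\cdots,&a_3&=1+x+6x^2+62x^3+\cdots,\\
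 T&=1+3x^2+48x^3+\cdots,&b_3&=1+3x^2+54x^3+\cdots,\\
 X&=1+5x^2+71x^3+\cdots.
\end{align*}
The polynomials $Q_1,\dots,Q_5$ are listed in \cite[Section~4]{hp}. From $Q_1(t)=-t$ and $Q_2(t)=-2t^3$, the first two densities in Theorem~\ref{thm:tv} are
\[
 \varphi_1(E)=\frac{1-E^2}{2\pi}\sqrt{4-E^2},\qquad\varphi_2(E)=\frac{1-6E^2+5E^4-E^6}{\pi}\sqrt{4-E^2}.
\]
The second is twice the function printed in \cite[Section~5]{hp}.

\begin{thebibliography}{99}

\bibitem{ab} A.~Arras and C.~Bordenave. Existence of absolutely continuous spectrum for Galton--Watson random trees. \emph{Comm. Math. Phys.} 403, 2023. arXiv:2105.10177.

\bibitem{bg} M.~Bauer and O.~Golinelli. Random incidence matrices: moments of the spectral density. \emph{J. Stat. Phys.} 103, 2001.

\bibitem{bl} C.~Bordenave and M.~Lelarge. Resolvent of large random graphs. \emph{Random Structures Algorithms} 37, 2010. arXiv:0801.0155.

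\bibitem{em} N.~Enriquez and L.~M\'enard. Spectra of large diluted but bushy random graphs. \emph{Random Structures Algorithms} 49, 2016. arXiv:1310.8216.

\bibitem{ekyy} L.~Erd\H{o}s, A.~Knowles, H.-T.~Yau and J.~Yin. Spectral statistics of Erd\H{o}s--R\'enyi graphs I: local semicircle law. \emph{Ann. Probab.} 41, 2013.

\bibitem{fs} P.~Flajolet and R.~Sedgewick. \emph{Analytic Combinatorics}. Cambridge University Press, 2009.

\bibitem{hp} E.-M.~Hainzl and \'E.~de Panafieu. Tree walks and the spectrum of random graphs. arXiv:2405.08347, 2024. Short version in \emph{AofA 2024}, LIPIcs 302, 11:1--11:15.

\bibitem{hly} J.~Huang, B.~Landon and H.-T.~Yau. Transition from Tracy--Widom to Gaussian fluctuations of extremal eigenvalues of sparse Erd\H{o}s--R\'enyi graphs. \emph{Ann. Probab.} 48, 2020. arXiv:1712.03936.

\bibitem{jl} P.~Jung and J.~Lee. Delocalization and limiting spectral distribution of Erd\H{o}s--R\'enyi graphs with constant expected degree. arXiv:1710.07002, 2017.

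\bibitem{ksv} O.~Khorunzhy, M.~Shcherbina and V.~Vengerovsky. Eigenvalue distribution of large weighted random graphs. \emph{J. Math. Phys.} 45, 2004.

\bibitem{ls} J.~O.~Lee and K.~Schnelli. Local law and Tracy--Widom limit for sparse random matrices. \emph{Probab. Theory Related Fields} 171, 2018.

\bibitem{rb} G.~J.~Rodgers and A.~J.~Bray. Density of states of a sparse random matrix. \emph{Phys. Rev. B} 37, 1988.

\bibitem{salez} J.~Salez. Every totally real algebraic integer is a tree eigenvalue. \emph{J. Combin. Theory Ser. B} 111, 2015.

\bibitem{wigner} E.~P.~Wigner. On the distribution of the roots of certain symmetric matrices. \emph{Ann. of Math.} 67, 1958.

\bibitem{zakharevich} I.~Zakharevich. A generalization of Wigner's law. \emph{Comm. Math. Phys.} 268, 2006.

\end{thebibliography}

\end{document}
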